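\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\Ex}{\mathbf E}

\begin{document}
\title{Tight Bounds for the Trimming of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How short can all simple paths in a vertex-weighted graph be made by deleting
a $(1/t)$-fraction of its weight? We answer this question, up to a constant
factor in the exponent, for graphs of bounded treewidth, for planar graphs and
for graphs without a given complete minor. For treewidth $k$ the optimal path
length is $2^{\Theta(t^{k/2})}$ if $k$ is even and $t^{\Theta(t^{(k-1)/2})}$ if
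$k$ is odd. Exactly the same holds for $K_{k+2}$-minor-free graphs, and for
planar graphs the answer is $t^{\Theta(t)}$. The best earlier bounds were
$2^{O(t^k)}$, $2^{O(t^{k+1})}$ and $2^{O(t^3\log t)}$, respectively.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Graph Trimming}
We study the trade-off between the weight of a set of vertices deleted from a
graph and the length of the paths that survive. Graphs are finite, paths are
simple, vertex weights are nonnegative, and logarithms are to base~2. The
following notion is due to Erlebach, Hagerup, Jansen, Minzlaff and
Wolff~\cite{EHJ}, who used it to obtain an approximation scheme for map
labeling.

\begin{definition}
Let $G$ be a vertex-weighted graph of total weight $W$. A set $U$ of vertices
is a \emph{$(t,g)$-trimming} of $G$ if its weight is at most $W/t$ and no path
in $G-U$ has more than $g$ edges. For a family $\cG$ of graphs and an integer
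$t\ge2$, let $g_\cG(t)$ be the least $g$ such that all graphs in $\cG$, with
all choices of weights, have $(t,g)$-trimmings.
\end{definition}

The main theorem of \cite{EHJ} concerns graphs with a tree decomposition of
width $k$ and \emph{elongation} $s$, which means that nodes with intersecting
bags are at distance at most $s$. It gives $g\le(k+1)^{O((s+1)t)}$, and it
implies $g\le t^{O(t)}$ for planar graphs of bounded degree. The authors asked
whether bounded treewidth alone bounds $g$ in terms of $t$.

A positive answer is contained in later work on treedepth. An \emph{elimination
forest} of $G$ is a rooted forest on $V(G)$ in which one end of each edge of $G$
is an ancestor of the other. Its \emph{height} is the largest number of vertices
on a root-to-leaf path, and the \emph{treedepth} of $G$ is the least such height.
Paths in a graph of treedepth $w$ have fewer than $2^w$ vertices. Dvo\v r\'ak and
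Sereni~\cite{DS} showed that deleting a $(1/t)$-fraction of the weight can
reduce the treedepth to $O(t^k)$ in graphs of treewidth $k$ and to
$O(t^3\log t)$ in planar graphs. For $K_{k+2}$-minor-free graphs the
corresponding bound is $O(t^{k+1})$; see Hodor, La, Micek and
Rambaud~\cite{HLMR}, who also treat other excluded minors. To our knowledge,
these three expressions are the best previous upper bounds on $\log g_\cG(t)$.
Dvo\v r\'ak and Sereni also proved that treedepth $\Omega(t^k)$ is unavoidable
for treewidth $k$, and $\Omega(t^2\log t)$ for planar graphs. This limits what
can be gained from better treedepth bounds, but yields only polynomial lower
bounds on $g_\cG(t)$.

\subsection{Results}
We determine the order of $\log g_\cG(t)$ for all three families. Put
\[
\rho_k(x)=\begin{cases}x^{k/2}&\text{if $k$ is even,}\\
x^{(k-1)/2}\log x&\text{if $k$ is odd.}\end{cases}
\]

\begin{theorem}\label{thm:main}
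Fix $k\ge1$. As $t\to\infty$, we have
\begin{enumerate}[\rm(a)]
\item $\log g_\cG(t)=\Theta(\rho_k(t))$ for the graphs of treewidth at most $k$;
\item $\log g_\cG(t)=\Theta(\rho_k(t))$ for the $K_{k+2}$-minor-free graphs;
\item $\log g_\cG(t)=\Theta(t\log t)$ for the planar graphs, and more generally
for the graphs embeddable in any fixed surface.
\end{enumerate}
\end{theorem}

In particular, the bound $t^{O(t)}$ of \cite{EHJ} for planar graphs holds with
no restriction on the degree, and it is then optimal. The upper bound in (a) is
proved in Section~\ref{sec:tw}, and those in (b) and (c) in
Section~\ref{sec:minor}. Section~\ref{sec:lower} contains the lower bounds.
There we also show that the exponent in the main theorem of \cite{EHJ} has the
right order in all three parameters when $k\ge4$, $s\ge2$ and $t\ge18sk$.

Several ideas come from earlier work. Deleting the cheapest residue class of
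layers is Baker's technique~\cite{Bak}, and nested layerings of graphs of bounded
treewidth are used in~\cite{DS}. Hitting all connected sets with prescribed
neighbors is a method of Illingworth, Scott and Wood~\cite{ISW} that was
developed further in~\cite{HLMR}. Lemma~\ref{lem:bramble} adapts the separator
argument of Alon, Seymour and Thomas~\cite{AST} to vertex costs; bounds of this
form for planar graphs are due to Djidjev~\cite{Dji}. The main new ingredients
are layers that leave cut vertices in place, and a way of making such layers
cheaper by a logarithmic factor.

\section{Trimming Graphs of Bounded Treewidth}\label{sec:tw}

In this section we develop the layering argument behind all our upper bounds and
apply it to treewidth. We identify vertex sets with the subgraphs that they
induce. Connected sets are nonempty, $N(D)$ is the set of vertices outside $D$
that are adjacent to $D$, and $\omega(D)$ is the weight of $D$. The members of
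$N(D)$ are the \emph{neighbors} of $D$. Throughout, $\tau\ge2$ is an integer.

We begin with an informal description. To make paths short it is not necessary
to disconnect a graph into simple pieces. The pieces may stay attached to each
other at cut vertices, because a path cannot return through a cut vertex. When
we peel off a layer, we may therefore stop as soon as each remaining component
sees at most one of the older vertices. As a consequence, a layer is confined to
where at least \emph{two} older vertices are seen, which lowers its treewidth by
two. Each level of nesting multiplies $\log g$ by $O(\tau)$, and only $k/2$
levels are needed.

\begin{lemma}\label{lem:glue}
Let $H$ be a weighted graph and $Z\subseteq V(H)$. Suppose that $V(H)$ is
partitioned into a sequence of \emph{cells}, each of which has at most one
neighbor in the union of the earlier cells, and that this neighbor, the
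\emph{gate} of the cell, lies in $Z$. If each path within a cell has at most $g$
vertices in $Z$, then there is an $X\subseteq Z$ with
$\omega(X)\le\omega(Z)/\tau$ such that each path in $H-X$ has at most $2\tau g$
vertices in $Z$.
\end{lemma}

\begin{proof}
Make each cell with a gate a child of the cell containing that gate. This defines
a rooted forest, and every edge between cells joins a cell to its gate. Let $X$
consist of the vertices of $Z$ in the cells whose depth lies in a residue class
modulo $\tau$, chosen to minimize $\omega(X)$.

Split a path in $H-X$ at a vertex in a cell of minimum depth, and follow one half
from there. Its first change of cell, if any, leads to a child. Having entered a
cell from its gate, it cannot go back to the parent. So it visits cells of
consecutive increasing depths, once each. All of these but the last contain a
gate outside $X$, so there are at most $\tau$ of them.
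\end{proof}

Fix a weighted graph $G$ with an elimination forest $T$ of height at most $w$.
Every vertex counts as its own ancestor. Each connected set $C$ has a
\emph{top}, a vertex of $C$ that is an ancestor of all vertices of $C$. Fix also
a collection of pairs $(C,A)$, called \emph{regions}, in which $C$ is a connected
set and $A$ is a vertex set disjoint from $C$.

\begin{definition}\label{def:red}
The regions are \emph{$(r;g,\eps,\delta,\theta)$-reducible} if for each region
$(C,A)$ there are disjoint sets $Z,Q\subseteq C$, a set $X\subseteq Z$ and
disjoint sets $Y,R\subseteq Z$ with the following properties.
\begin{enumerate}[(R1)]
\item $Z$ contains the top of $C$, and $(D,N(D)\cap(A\cup Z))$ is a region for
every component $D$ of $C-Z-Q$.
\item Every component of $C-Y-R-Q$ has fewer than $r$ neighbors in $A\cup Y$.
\item Every path in $C-X-Q$ has fewer than $g$ vertices in $Z$.
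\item $\omega(X)\le\eps\omega(Z)$, $\omega(Q)\le\delta\omega(C)$ and
$\omega(R)\le\theta\omega(Z)$.
\end{enumerate}
\end{definition}

Here $Z$ is a layer, $X$ and $Q$ are deleted, and $R$ is what must be deleted in
addition if we decide to cut at this layer. Whenever $\theta=1$ we take
$Y=\emptyset$ and $R=Z$, so that (R2) just says that the components of $C-Z-Q$
have fewer than $r$ neighbors in $A$. A nonempty $Q$ and a smaller $\theta$ are
needed only for Lemma~\ref{lem:even}. If $r=0$, then (R2) forces $Z\cup Q=C$.
In that case $X\cup Q$ has weight at most $(\eps+\delta)\omega(C)$, and all paths
in $C-X-Q$ have fewer than $g$ vertices.

\begin{lemma}\label{lem:step}
Let $r\ge0$, $g\ge2$, $\theta>0$ and $p=\lceil\theta\tau\rceil$. If the regions
are $(r+2;g,\eps,\delta,\theta)$-reducible, then they are
$(r;2\tau g^{p+1},\eps+2/\tau,w\delta,1)$-reducible.
\end{lemma}

\begin{proof}
Let $(C,A)$ be a region and put $\cD_1=\{(C,A)\}$. Given $\cD_i$, apply the
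hypothesis to each of its members, and let $Z_i,Q_i,X_i,Y_i,R_i$ be the unions of
the resulting sets. Among the regions $(D,B)$ produced by (R1), put those for
which $D$ has at least $r$ neighbors in $A$ into $\cD_{i+1}$, and call the others
\emph{finished}. We also refer to $D$ itself as a member of $\cD_{i+1}$. Each
round removes the top of every member, so there are at most $w$ rounds. Write
$Z_{<i}=\bigcup_{j<i}Z_j$, and similarly $Q_{<i}$. By induction, the members of
$\cD_i$ are disjoint, and every region $(D,B)$ that belongs to $\cD_i$ or is
finished in round $i-1$ satisfies
\begin{equation}\label{eq:inv}
B\subseteq A\cup Z_{<i}\qquad\text{and}\qquad
N(D)\cap(A\cup C)\subseteq B\cup Q_{<i}.
\end{equation}
Take $Z=\bigcup_iZ_i$ and $Q=\bigcup_iQ_i$. Then
$\omega(Q)\le w\delta\omega(C)$. The components of $C-Z-Q$ are the finished sets,
so (R1) and (R2) hold. It remains to construct $X$.

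Choose a residue class $I$ of positive integers modulo $p$ with
$\sum_{i\in I}\omega(R_i)\le\theta\omega(Z)/p\le\omega(Z)/\tau$. Let
\[
X'=\bigcup_iX_i\cup\bigcup_{i\in I}R_i,\qquad H=C-X'-Q.
\]
For $i\in I$, an \emph{$i$-piece} is a component $E$ of $D-Y_i-R_i-Q_i$, for some
$(D,B)\in\cD_i$, that contains a member of $\cD_{i+1}$. Such an $E$ has at least
$r$ neighbors in $A$, all of them in $B$. By (R2), it has at most $r+1$ neighbors
in $B\cup(Y_i\cap D)$. By \eqref{eq:inv}, all neighbors of $E$ in $H$ lie in
$(B\setminus A)\cup(Y_i\cap D)$. Hence $E$ has at most one neighbor in $H$, and
this neighbor lies in $Z$.

Assign each vertex of $H$ to the piece of largest index that contains it, or to a
root cell if there is none. Order the resulting cells by index, with the root
cell first. The cells preceding that of a piece $E$ are disjoint from $E$, so the
gate condition of Lemma~\ref{lem:glue} holds in $H$ for the set $Z\setminus X'$.

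An $i$-piece avoids $Z_{<i}$, and each vertex of $Z_j$ with $j>i$ lies in some
$i$-piece. So the cell of an $i$-piece meets no layers other than
$Z_i,\dots,Z_{i+p}$, and the root cell meets none other than $Z_1,\dots,Z_p$. By
\eqref{eq:inv}, a path in $H$ that avoids $Z_{<j}$ and meets $Z_j$ lies in one
member of $\cD_j$. By (R3) it has fewer than $g$ vertices in $Z_j$, and their
removal leaves at most $g$ subpaths. Applying this to the layers in turn, we see
that a path within a cell has at most $(g-1)(1+g+\dots+g^p)=g^{p+1}-1$ vertices
in $Z$. We obtain $X$ by adding to $X'$ the set given by Lemma~\ref{lem:glue}.
\end{proof}

For $\theta=1$ the new value of $g$ is $2\tau g^{\tau+1}\le g^{3\tau}$.

\begin{theorem}\label{thm:tw}
For all integers $k\ge1$ and $t\ge2$, every weighted graph of treewidth at most
$k$ has a $(t,2^{\rho_k(3kt)})$-trimming.
\end{theorem}

\begin{proof}
Root a tree decomposition of width at most $k$, and order the vertices by the
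depth of the highest bag containing them. Build $T$ by making the first vertex of
each component a root, deleting it, and attaching to it the trees built
recursively for the rest of that component. The set $C_x$ of descendants of $x$
is connected, and $N(C_x)$ contains the parent of $x$, if there is one. The bags
that meet $C_x$ form a subtree whose highest bag is the highest bag of $x$. Every
vertex of $N(C_x)$ occurs in this subtree and precedes $x$, so it lies in that
bag. Thus $|N(C_x)|\le k$.

Let the regions be the pairs $(C_x,N(C_x))$, and put $\tau=kt$. Consider a region
$(C_x,A)$. If $k$ is even, take $Z=\{x\}$ and $X=Q=\emptyset$. For each child $y$
of $x$, the set $C_y$ is adjacent to $x$ and so has fewer than $k$ neighbors in
$A$. The regions are therefore $(k;2,0,0,1)$-reducible.

If $k$ is odd, take $Q=\emptyset$ and
\[
Z=\{x\}\cup\{y\in C_x:|N(C_y)\cap A|\ge k-1\}.
\]
This set is closed under taking ancestors in $C_x$, so the components of $C_x-Z$
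are sets $C_y$ with fewer than $k-1$ neighbors in $A$. For
$y\in Z\setminus\{x\}$, the only neighbor of $C_y$ in $C_x$ is the parent of $y$.
Form cells by assigning each vertex of $C_x$ to its nearest ancestor in $Z$, and
order them from the top down. Lemma~\ref{lem:glue}, with $g=1$, shows that the
regions are $(k-1;3\tau,1/\tau,0,1)$-reducible.

In both cases, $\lfloor k/2\rfloor$ applications of Lemma~\ref{lem:step} show
that the regions are $(0;2^{\rho_k(3\tau)},k/\tau,0,1)$-reducible. Apply this to
each component of the graph.
\end{proof}

\section{Trimming Graphs with an Excluded Minor}\label{sec:minor}

In this section we prove the upper bound for $K_h$-minor-free graphs. The case
$h=3$ is that of forests, so fix $h\ge4$. Implicit constants depend only on $h$.
We use two known facts. First, $K_h$-minor-free graphs are $\kappa$-degenerate for
some $\kappa=\kappa(h)$ \cite{Mad}. Those with $n$ vertices hence have at most
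$\kappa n$ edges and at most $2^\kappa n$ nonempty cliques. The second fact is
proved in \cite[Sections 1 and 9]{HLMR} by combining results of
\cite{DDO,DS,ISW}.

\begin{lemma}[\cite{HLMR}]\label{lem:td}
There is an integer $c_h\ge1$ such that, for every integer $\tau\ge1$, every
$K_h$-minor-free graph has a random vertex set that contains each vertex with
probability at most $1/\tau$ and whose deletion always leaves treedepth at most
$c_h\tau^{h-1}$.
\end{lemma}

After deleting a $(1/\tau)$-fraction of the weight, we may thus assume that the
$K_h$-minor-free graph $G$ has an elimination forest of height at most
$w=c_h\tau^{h-1}$. The regions are now \emph{all} pairs $(C,A)$ with $|A|\le w$.
A quantity is \emph{small} if it is bounded by $w^{O(1)}$.

Since Lemma~\ref{lem:step} is available, we only have to start the induction. For
odd $h$ we start at $r=h-3$ with a small $g$. For even $h$ we start at $r=h-2$,
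but there a small $g$ is not good enough: in the proof of Theorem~\ref{thm:tw} we
had $g=2$, and we would lose a factor of $\log w$ in the exponent. We regain this
factor by achieving $\theta=O(1/\log w)$, which lets us cut that much more often.
First we need two simple tools.

\begin{lemma}\label{lem:hit}
If a family $\cF$ of connected sets has no more than $\nu$ pairwise disjoint
members, then some subset of $\bigcup\cF$ of size at most $\nu w$ meets all
members.
\end{lemma}

\begin{proof}
Consider the tops of the members. Those with no other top as a descendant are
pairwise incomparable, so they belong to disjoint members and number at most
$\nu$. Every top is an ancestor of one of them.
\end{proof}

\begin{lemma}\label{lem:close}
Let $(C,A)$ be a region and $Z\subseteq C$, and suppose that each component of
$C-Z$ has at most $b$ neighbors in $A\cup Z$. Then there is a set $Z^+$ with
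$Z\subseteq Z^+\subseteq C$ that satisfies {\rm(R1)} for every
$Q\subseteq C\setminus Z^+$, and such that a path in $C$ with $n$ vertices in $Z$
has at most $n+(n+1)(b+1)w$ vertices in $Z^+$.
\end{lemma}

\begin{proof}
For each component $D$ of $C-Z$, let $U_D$ consist of all ancestors of the top of
$D$ and of the vertices of $N(D)\cap(A\cup Z)$, and add $U_D\cap D$ to $Z$. The
resulting set $Z^+$ contains the top of $C$. Since $|U_D|\le(b+1)w$, the claim
about paths holds. Let $D'$ be a component of $D-U_D$, and let $u\in A\cup Z^+$
be a neighbor of $D'$. Then $u\in U_D$, so $u$ has no ancestor in $D'$. It is
therefore an ancestor of a vertex of $D'$, and hence of the top of $D'$. There
are at most $w$ such vertices $u$.
\end{proof}

\subsection{The Odd Case}

\begin{lemma}\label{lem:odd}
The regions are $(h-3;g,2/\tau,0,1)$-reducible for a small $g$.
\end{lemma}

\begin{proof}
Let $(C,A)$ be a region. There are at most $m=w^h$ sets $\alpha\subseteq A$ of
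size $h-3$. An \emph{$\alpha$-set} is a connected subset of $C$ adjacent to every
vertex of $\alpha$, and a set is \emph{full} if it is an $\alpha$-set for some
$\alpha$. An \emph{$\alpha$-triangle} is a union of three disjoint, pairwise
adjacent $\alpha$-sets. If there were $h-2$ disjoint $\alpha$-triangles, we could
merge $h-3$ of them with distinct vertices of $\alpha$ and use the last one to
complete a $K_h$ minor. By Lemma~\ref{lem:hit}, some $Z_0\subseteq C$ of size at
most $hmw$ meets all $\alpha$-triangles for all $\alpha$.

Let $K$ be a component of $C-Z_0$, and fix $z\in K$. For a block $B$ of $K$
(possibly a bridge), let $v_B$ be its vertex closest to $z$, and put
$B^\circ=B\setminus\{v_B\}$. The sets $B^\circ$ partition $K\setminus\{z\}$. Let
$K_v$ be the set of vertices of $K$ all of whose paths to $z$ in $K$ contain $v$.
The sets $K_v$ with $v\in B^\circ$ are connected and disjoint, and
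$K_v\cap B=\{v\}$. For $M\subseteq B^\circ$ put $\widehat M=\bigcup_{v\in M}K_v$.
Let $\cF_B$ be the family of connected sets $M\subseteq B^\circ$ for which
$\widehat M$ is full. Call $B$ \emph{live} if $\cF_B\ne\emptyset$.

We claim that \emph{if $S\subseteq B$ is connected, then at most $2m$ pairwise
disjoint members of $\cF_B$ are disjoint from and adjacent to $S$.} This is the
usual argument for rooted triangle minors (cf.~\cite{WL}). Otherwise there are
three such members $M_1,M_2,M_3$ for which the $\widehat M_i$ are $\alpha$-sets
with the same $\alpha$. A spanning tree of $S$ provides a vertex $q\in S$ and
paths from $q$ through $S$ to the three sets $M_i$ that share only $q$. Add each
path, without $q$, to its $M_i$. Since $B-q$ is connected, the three sets can be
enlarged to a partition of $B-q$ into connected sets. One part is adjacent to
both others. Adding $q$ to one of those others makes the parts pairwise adjacent.
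Adding $\widehat M_i$ to the $i$th part now gives an $\alpha$-triangle in $K$, a
contradiction.

Next we explore each live block $B$, starting from $S_0=L_0=\{v_B\}$. Suppose that
$S_i\ne B$ is connected. By the claim and Lemma~\ref{lem:hit}, some
$J_i\subseteq B\setminus S_i$ of size at most $2mw$ meets all members of $\cF_B$
that are disjoint from and adjacent to $S_i$. Let $S_i'$ be the component of
$B-J_i$ containing $S_i$, and put
\[
L_{i+1}=N(S_i')\cap B\subseteq J_i,\qquad S_{i+1}=S_i'\cup L_{i+1}.
\]
Then $S_{i+1}$ is connected and larger than $S_i$, so we eventually reach $B$. For
every $i$, the set $L_i$ separates $S_i\setminus L_i$ from $B\setminus S_i$. Put
$Z_B=\bigcup_{i\ge1}L_i$. Each component of $B^\circ-Z_B$ is a component of some
$S_i'\setminus S_i$. It has at most $4mw$ neighbors in $B$, all in
$L_i\cup L_{i+1}$. It is adjacent to $S_i$ and avoids $J_i$, so it is not in
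$\cF_B$. For blocks that are not live, put $Z_B=\emptyset$. As $\cF_B$ is closed
under taking connected supersets in $B^\circ$, the set $Z_B$ meets all members of
$\cF_B$. Let $Z_K=\{z\}\cup\bigcup_BZ_B$.

If $B$ is live and $v_B\in(B')^\circ$, then $\{v_B\}\in\cF_{B'}$, so $B'$ is live
and $v_B\in Z_{B'}$. This has two consequences.

First, let $D$ be a component of $K-Z_K$, and let $B$ be the block such that
$B^\circ$ contains a vertex of $D$ closest to $z$. Then $M=D\cap B$ is a component
of $B^\circ-Z_B$. For $v\in M$, no live block lies in $K_v$, so $K_v$ avoids
$Z_K$. Thus $D=\widehat M$. It follows that $D$ is not full and has at most $4mw$
neighbors in $Z_K$.

Second, $z$ and the live blocks form a connected subgraph $K'\supseteq Z_K$, which
each path in $K$ meets in a subpath or not at all. In each live block, delete the
sets $L_i$, $i\ge1$, with $i$ in the cheapest residue class modulo $\tau$. A path
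in what remains of $B^\circ$ has at most $2mw\tau$ vertices in $Z_B$. Apply
Lemma~\ref{lem:glue} to what remains of $K'$, with cells given by $\{z\}$ and the
sets $B^\circ$, ordered by the distance from $z$ to $v_B$. Altogether we have
deleted a set $X_K\subseteq Z_K$ of weight at most $2\omega(Z_K)/\tau$, and each
path in $K-X_K$ has at most $4mw\tau^2$ vertices in $Z_K$.

Take $Z=Z_0\cup\bigcup_KZ_K$, $X=\bigcup_KX_K$ and $Q=\emptyset$. Since $|Z_0|$ is
small, each path in $C-X$ has a small number of vertices in $Z$. Each component of
$C-Z$ has a small number of neighbors in $A\cup Z$, and fewer than $h-3$ in $A$.
Replacing $Z$ by the set $Z^+$ of Lemma~\ref{lem:close} completes the proof.
\end{proof}

\subsection{The Even Case}
We first construct random cuts that put substantial probability on only a few
vertices. For a function $x$ on the vertices, $x(F)=\sum_{v\in F}x(v)$ is the
\emph{cost} of $F$, and $\|x\|$ is the Euclidean norm of $x$.

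\begin{lemma}\label{lem:bramble}
Let $E$ be connected, let $x:E\to\mathbb R_{\ge0}$, and let $\mathcal B$ be a
nonempty family of pairwise intersecting connected subsets of $E$. Then some
subset of $E$ of cost at most $h^2\|x\|$ meets all members of $\mathcal B$.
\end{lemma}

\begin{proof}
We work in the graph induced by $E$. Suppose that there is no such set; then
$\sigma=\|x\|>0$. Consider systems of disjoint connected sets $B_1,\dots,B_n,D$
such that the $B_i$ are pairwise adjacent, $D$ contains a member of $\mathcal B$,
$N(D)\subseteq\bigcup_iB_i$, and $x(N(D)\cap B_i)\le h\sigma$ for all $i$. One
example is $n=0$, $D=E$. Choose a system with $|D|$ minimum and, subject to this,
with $n$ minimum. Then every $B_i$ is adjacent to $D$, so $n\le h-2$. If
$F\subseteq D$ has cost at most $h\sigma$, then some member of $\mathcal B$ avoids
$N(D)\cup F$. It intersects the member contained in $D$, and so lies in
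$D\setminus F$.

For $v\in D$, let $d_i(v)$ be the least cost of a path in $D$ from a neighbor of
$B_i$ to $v$, including both ends. Suppose that some $v$ has $d_i(v)\le\sigma$ for
all $i$. Then $v$ and the corresponding paths form a connected set $B_{n+1}$ of
cost at most $h\sigma$ that is adjacent to all $B_i$. Replacing $D$ by a component
of $D-B_{n+1}$ that contains a member of $\mathcal B$ contradicts the choice of
$D$.

So every $v\in D$ has $d_i(v)>\sigma$ for some $i$. For $a_i$ uniform in
$[0,\sigma]$, the set
\[
F_i=\{u\in D:d_i(u)-x(u)\le a_i<d_i(u)\}
\]
has expected cost at most $\|x\|^2/\sigma=\sigma$. Fix the $a_i$ so that
$x(F_i)\le\sigma$ for all $i$. Take a member $M\subseteq D\setminus\bigcup_iF_i$ of
$\mathcal B$, a vertex $v\in M$ and an index $i$ with $d_i(v)>\sigma$. Put
$U=\{u\in D:d_i(u)-x(u)\le a_i\}$. This set contains all neighbors of $B_i$ in $D$,
and $B_i\cup U$ is connected. A vertex of $U\setminus F_i$ has no neighbor in
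$D\setminus U$. Since $v\notin U$ and $M$ avoids $F_i$, the set $M$ avoids $U$. Let
$D'$ be the component of $D-U$ containing $M$. Then
$N(D')\cap(B_i\cup U)\subseteq F_i$, so replacing $B_i$ by $B_i\cup U$ and $D$ by
$D'$ again contradicts the choice of $D$.
\end{proof}

\begin{lemma}\label{lem:spread}
Let $D$ be connected and let $S$ be a vertex set disjoint from $D$. There is a
random set $R\subseteq D$ with $\sum_{v\in D}\Pr[v\in R]^2=O(|S|)$ such that every
component of $D-R$ always has fewer than $h-2$ neighbors in $S$.
\end{lemma}

\begin{proof}
Let $\cF$ be the family of connected subsets of $D$ with at least $h-2$ neighbors
in $S$. For $E\subseteq D$, let $\nu(E)$ be the largest number of disjoint members
of $\cF$ in $E$.

We first show that $\nu(D)=O(|S|)$. Take disjoint members and assign to each a set
$\alpha$ of $h-2$ of its neighbors in $S$. No $\alpha$ is assigned $h$ times. For
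otherwise we could enlarge $h$ such members to a partition of $D$ into connected
sets, keep two adjacent parts, and merge the others with distinct vertices of
$\alpha$ to obtain a $K_h$ minor. Now start with the edgeless graph on $S$ and
process the members in turn. If the set $\alpha$ of the current member is not yet
a clique, add one of its missing edges. The final graph is a minor of $G$, and each
member either added an edge or was assigned one of its cliques. Hence
$\nu(D)\le(\kappa+h2^\kappa)|S|$.

Next, let $x:D\to\mathbb R_{\ge0}$ and put $\mu(E)=\nu(E)+\sum_{v\in E}x(v)^2$. We
construct a set that meets all members of $\cF$ and has cost at most $5h^2\mu(D)$.
The function $\mu$ is monotone, and it is superadditive on disjoint sets. So if $E$
is connected and $\nu(E)\ge1$, the connected sets $E'\subseteq E$ with
$\mu(E')>\mu(E)/2$ intersect pairwise. By Lemma~\ref{lem:bramble}, we can delete a
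set of cost at most $h^2\sqrt{\mu(E)}$ so that all remaining components of $E$ have
at most half its $\mu$-value. Do this recursively, starting from $D$, as long as
$\nu\ge1$. The sets $E$ processed with $2^i\le\mu(E)<2^{i+1}$ are disjoint, so they
number at most $\mu(D)/2^i$. The total cost is at most
$h^2\mu(D)\sum_{i\ge0}2^{(1-i)/2}\le5h^2\mu(D)$.

Finally, let $\pi$ be the point of least norm in the convex hull of the indicator
vectors of the subsets of $D$ that meet all members of $\cF$. Every such set $R$
satisfies $\pi(R)\ge\|\pi\|^2$. The previous paragraph, with $x=\pi/(10h^2)$, gives
\[
\frac{\|\pi\|^2}{10h^2}\le5h^2\nu(D)+\frac{\|\pi\|^2}{20h^2}.
\]
Thus $\|\pi\|^2\le100h^4\nu(D)$. A representation of $\pi$ as a convex combination
is the required distribution.
\end{proof}

We now take about $\log w$ of these random cuts in succession. A vertex that has
been used too heavily is moved to the boundary and is not used again. The boundary
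seen by a path grows only by a constant factor per round, so it stays small.

\begin{lemma}\label{lem:even}
Let $L=\lceil\log w\rceil$. The regions are $(h-2;g,0,w^{-h},6/L)$-reducible for a
small $g$.
\end{lemma}

\begin{proof}
Let $(C,A)$ be a region and put $Y_0=\emptyset$. For $i=0,\dots,L-1$, apply
Lemma~\ref{lem:spread} to each component $D$ of $C-Y_i$, with
$S=N(D)\cap(A\cup Y_i)$. Let $R_i$ be the union of the resulting random sets, and
put
\[
\pi_i(v)=\Pr[v\in R_i],\qquad Y_{i+1}=\{v\in C:\pi_0(v)+\dots+\pi_i(v)\ge1\}.
\]
The sets $Y_i$ are not random, and they increase with $i$. As $\pi_i$ vanishes on
$Y_i$, the sum $\pi=\sum_{i<L}\pi_i$ is at most 2 everywhere. Put $\eta=w^{-h}/3$
and $Z=\{v\in C:\pi(v)\ge\eta\}$. This set contains all $Y_i$.

Fix a path $P$ in $C$. Let $U_i$ be the union of the components of $C-Y_i$ that meet
$P$, and let $q_i$ equal $\pi_i$ on $U_i$ and $0$ elsewhere. Note that
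$U_0\supseteq U_1\supseteq\cdots$. If $v\in C$ lies in $P\cup N(U_i)$, then
\begin{equation}\label{eq:agree}
q_j(v)=\pi_j(v)\qquad\text{for all }j\le i,
\end{equation}
because $\pi_j(v)>0$ implies $v\notin Y_j$, and therefore $v\in U_j$. Define
$a_i=\sum_{j<i}2^{i-j}\|q_j\|^2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cs}
\sum_{v\in C}\Bigl(\sum_{j<i}q_j(v)\Bigr)^2\le a_i.
\end{equation}
By \eqref{eq:agree} and \eqref{eq:cs}, at most $a_i$ vertices of $Y_i$ lie in
$P\cup N(U_i)$. Hence $U_i$ has at most $a_i+1$ components and at most $a_i+w$
neighbors in $A\cup Y_i$. Contracting each of these components gives a
$K_h$-minor-free graph, so
\[
\sum_{D\text{ a component of }U_i}|N(D)\cap(A\cup Y_i)|\le\kappa(2a_i+w+1).
\]
Lemma~\ref{lem:spread} now gives $\|q_i\|^2=O(a_i+w)$. Since $a_0=0$ and
$a_{i+1}=2(a_i+\|q_i\|^2)$, we get $a_L\le w2^{O(L)}$, which is small.

By \eqref{eq:cs}, the set $Z^P=\{v:\sum_{j<L}q_j(v)\ge\eta\}$ has size at most
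$a_L/\eta^2$, which is small. By \eqref{eq:agree}, it contains $P\cap Z$. Moreover,
if $P$ is a single vertex of a component $E$ of $C-Z$, then $E\subseteq U_{L-1}$,
and so $N(E)\cap Z\subseteq Z^P$. Lemma~\ref{lem:close} therefore gives a set
$Z^+\supseteq Z$ that satisfies (R1), and also (R3) with $X=\emptyset$ and a small
$g$.

Choose $i$ uniformly from $\{0,\dots,L-1\}$ and sample $R_i$. Put $Y=Y_i$,
$R=R_i\cap Z^+$ and $Q=R_i\setminus Z^+$. Then $Y\cap R=\emptyset$, and (R2) holds
by the choice of $R_i$. A vertex $v$ lies in $R_i$ with probability $\pi(v)/L$, so
$\Ex\,\omega(R)\le2\omega(Z^+)/L$ and $\Ex\,\omega(Q)\le\eta\omega(C)$. By Markov's
inequality, in some outcome neither weight exceeds three times its bound. This is
(R4).
\end{proof}

\subsection{The Upper Bounds}

\begin{theorem}\label{thm:minor}
For every fixed $h\ge4$ and every integer $t\ge2$, every weighted $K_h$-minor-free
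graph has a $(t,2^{O(\rho_{h-2}(t))})$-trimming.
\end{theorem}

\begin{proof}
Take $\tau=(h+1)t$ and delete a set of weight at most $W/\tau$ given by
Lemma~\ref{lem:td}. Note that $w\ge\tau$ and $\log w=O(\log\tau)$.

If $h$ is odd, start from Lemma~\ref{lem:odd} and apply Lemma~\ref{lem:step}
$(h-3)/2$ times. We reach $r=0$ with $\log g=O(\tau^{(h-3)/2}\log\tau)$,
$\eps=(h-1)/\tau$ and $\delta=0$.

If $h$ is even, start from Lemma~\ref{lem:even}. The first application of
Lemma~\ref{lem:step} has $p=\lceil6\tau/L\rceil$, and so results in
\[
\log g\le\log(2\tau)+(6\tau/L+2)\cdot O(\log w)=O(\tau).
\]
After $(h-4)/2$ more applications we reach $r=0$ with
$\log g=O(\tau^{(h-2)/2})$, $\eps=(h-2)/\tau$ and
$\delta=w^{(h-2)/2-h}\le1/\tau$.

In both cases, apply the result to the regions $(C,\emptyset)$, where $C$ ranges
over the components. The total weight deleted is at most $(h+1)W/\tau=W/t$.
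\end{proof}

\begin{corollary}\label{cor:genus}
For every fixed $\gamma\ge0$, every weighted graph of Euler genus at most $\gamma$
has a $(t,t^{O(t)})$-trimming.
\end{corollary}

\begin{proof}
These graphs exclude a fixed complete minor, so by Lemma~\ref{lem:td} we can delete
weight at most $W/(2t)$ to obtain treedepth at most $w=t^{O(1)}$. Euler genus is
additive over components, so no more than $\gamma$ disjoint connected sets contain
$K_5$ minors. By Lemma~\ref{lem:hit}, there is a set $S$ of at most $\gamma w$
vertices whose removal leaves a $K_5$-minor-free graph. Delete a $(2t,g)$-trimming
of that graph, with $g=t^{O(t)}$, but keep $S$. Every remaining path has at most
$(\gamma w+1)(g+2)$ vertices.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

In this section we show that the bounds above cannot be improved. The construction
repeatedly replaces edges by detours through copies of a smaller example. To carry
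the induction, we must allow the edges of the smaller example to stand for detours
of different lengths. Write $\log^+y=\log\max\{y,1\}$.

\begin{definition}
A \emph{gadget} is a graph $H$ with vertex weights $\omega$ and a set of $m\ge2$
distinguished edges, called \emph{ports}, such that the following hold for every
$X\subseteq V(H)$.
\begin{enumerate}[(G1)]
\item At most $\omega(X)m$ ports meet $X$.
\item Let $\ell:E(H)\to[0,1]$ vanish except on ports disjoint from $X$. If every
path in $H-X$ has $\ell$-length at most 1, then a uniformly random port $e$
satisfies
\[
\Ex\log^+(m\ell(e))\le\bigl(\tfrac23+\omega(X)\bigr)\log m.
\]
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:use}
If a gadget with $m$ ports and total weight at most $t/9$ has a $(t,g)$-trimming,
then $g\ge m^{1/8}$.
\end{lemma}

\begin{proof}
The trimming $X$ has weight at most $1/9$. By (G1), at least $8m/9$ ports avoid $X$,
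so $g\ge1$. Give these ports length $1/g$. Then (G2) yields
$\frac89\log^+(m/g)\le\frac79\log m$.
\end{proof}

For integers $q\ge2$ and $s\ge1$, we define a graph $B(q,s)$ on $\{0,\dots,q^s\}$.
The \emph{intervals of rank $i$}, for $0\le i\le s$, are the sets $[aq^i,(a+1)q^i]$
with $a$ an integer and $0\le a<q^{s-i}$. Join the two ends of every interval of
rank less than $s$, and let the edges of rank 0 be the ports. An interval of rank
$i\ge1$ has $q+1$ \emph{division points}, the ends of its subintervals of rank
$i-1$. The graph $B(q,s)$ is outerplanar, and $B(q,1)$ is a path.

\begin{lemma}\label{lem:base}
With suitable weights of total at most $s(q+1)$, the graph $B(q,s)$ is a gadget with
$m=q^s$ ports.
\end{lemma}

\begin{proof}
For a port $e$, let $S(e)$ be the set of all division points of the $s$ intervals of
positive rank that contain $e$. Let $\omega(v)$ be the fraction of ports $e$ with
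$v\in S(e)$. Given $X$, call $e$ \emph{intact} if $S(e)\cap X=\emptyset$. At most
$\omega(X)m$ ports are not intact. This proves (G1), and shows that these ports
contribute at most $\omega(X)\log m$ to the expectation in (G2).

If some port is intact, start with the path through the division points of
$[0,q^s]$. As long as possible, replace an edge of positive rank whose division
points all avoid $X$ by the path through those points. We obtain a path in
$B(q,s)-X$ that contains all intact ports. Their lengths thus sum to at most 1. Since
$\log^+y\le2y/3$ for $y\ge0$, they contribute at most $2/3\le\frac23\log m$.
\end{proof}

For a gadget $H$ and an integer $d\ge1$, define $H^{[d]}$ as follows. Start with a
single edge $e_0$, of level 0. For $i=1,\dots,d$ and each edge $e$ of level $i-1$,
add a new copy $H_e$ of $H$, join all its vertices to both ends of $e$, and give its
ports level $i$. The ports of $H^{[d]}$ are the edges of level $d$.

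\begin{lemma}\label{lem:power}
If $H$ is a gadget with $m$ ports and total weight $W$, then $H^{[d]}$, with suitable
weights of total $W+2d$, is a gadget with $m^d$ ports.
\end{lemma}

\begin{proof}
For $i=1,\dots,d$, let $e_i$ be a uniformly random port of $H_{e_{i-1}}$. Then $e_d$
is a uniformly random port of $H^{[d]}$. Let $\omega$ denote the original weights in
each copy of $H$. The formula
\[
\omega'(X)=\frac1d\sum_{i=1}^d\Ex\,\omega(X\cap V(H_{e_{i-1}}))
+\sum_{i=1}^d\Ex\,|e_i\cap X|
\]
is additive in $X$. It defines vertex weights of total $W+2d$ that satisfy (G1).

Let $X$ and $\ell$ be as in (G2) for $H^{[d]}$. For $e$ of level $d$, put
$\lambda(e)=\ell(e)$. For $e$ of smaller level, let $\lambda(e)$ be the largest
$\ell$-length of a path that avoids $X$, has both ends in $H_e$, and stays within
$H_e$ and the copies descending from it; put $\lambda(e)=0$ if there is no such
path. Consider a path in $H_e-X$. Each of its ports $f$ of level less than $d$ with
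$\lambda(f)>0$ can be replaced by a detour through the path that defines
$\lambda(f)$, and these detours are disjoint. So the values $\lambda(f)$ of the ports
on the path sum to at most $\lambda(e)$.

For ports $f$ of $H_e$ that avoid $X$, put $\ell_e(f)=\lambda(f)/\lambda(e)$, reading
$0/0$ as 0, and let $\ell_e$ vanish elsewhere. We have just shown that (G2) applies to
$\ell_e$ in $H_e$. If none of $e_1,\dots,e_d$ meets $X$ and $\ell(e_d)>0$, then
$1\ge\lambda(e_0)\ge\dots\ge\lambda(e_d)>0$, and hence
$\ell(e_d)\le\prod_{i=1}^d\ell_{e_{i-1}}(e_i)$. As $\ell\le1$, it follows that in all
cases
\[
\log^+(m^d\ell(e_d))\le\sum_{i=1}^d\log^+(m\ell_{e_{i-1}}(e_i))
+d\log m\sum_{i=1}^d|e_i\cap X|.
\]
Take expectations, and apply (G2) to the $i$th term of the first sum conditionally on
$e_{i-1}$. The result is at most $(\frac23+\omega'(X))\,d\log m$, as required.
\end{proof}

\begin{theorem}\label{thm:lower}
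Let $k\ge1$, $t\ge18(k+1)$ and $d=\lfloor t/(9(k+1))\rfloor$. There is a weighted
graph of treewidth at most $k$, planar if $k\le3$, that has no $(t,g)$-trimming with
$g<2^{\rho_k(d)/8}$.
\end{theorem}

\begin{proof}
Put $H_1=B(d,1)$, $H_2=B(2,d)$ and $H_{k+2}=H_k^{[d]}$. By Lemmas~\ref{lem:base}
and~\ref{lem:power}, $H_k$ is a gadget with $2^{\rho_k(d)}$ ports and total weight at
most $(k+1)d\le t/9$, so Lemma~\ref{lem:use} applies. The graph $H^{[d]}$ is obtained
by gluing copies of the join of $K_2$ and $H$ along edges. Its treewidth thus exceeds
that of $H$ by at most 2, and it is planar if $H$ is a path.
\end{proof}

Graphs of treewidth at most $k$ have no $K_{k+2}$ minor. Theorem~\ref{thm:main}
therefore follows from Theorems~\ref{thm:tw}, \ref{thm:minor} and~\ref{thm:lower} and
Corollary~\ref{cor:genus}. The same gadgets match the bound of \cite{EHJ} for bounded
elongation.

\begin{corollary}
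For all integers $k\ge4$, $s\ge2$ and $t\ge18sk$, some weighted graph with a tree
decomposition of width $k$ and elongation at most $s$ has $(t,g)$-trimmings only for
$g\ge k^{cst}$, where $c>0$ is an absolute constant.
\end{corollary}

\begin{proof}
Put $s'=\lfloor(s+2)/4\rfloor\ge s/5$ and $d=\lfloor t/36\rfloor$. The gadget
$B(k-2,s')^{[d]}$ has total weight at most $s'(k-1)+2d\le t/9$, so
Lemma~\ref{lem:use} gives $g\ge(k-2)^{s'd/8}$. For each copy $H_e$, arrange its
intervals of positive rank in a tree by inclusion. Let the bag of an interval consist
of its division points and the two ends of $e$. For $e\ne e_0$, attach the root of this
tree to the interval of rank 1 containing $e$ in the preceding copy. This is a tree
decomposition of width $k$. Each vertex occurs on at most $2s'$ consecutive levels, so
the elongation is at most $4s'-2\le s$.
\end{proof}

\section{Open Problems}
We have not determined the constants in the exponents. For treewidth $k$, the bounds of
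Theorems~\ref{thm:tw} and~\ref{thm:lower} on $\log g$ differ by a factor of $k^{O(k)}$,
and for planar graphs we do not know whether $\log g_\cG(t)/(t\log t)$ converges. A
second question concerns other excluded minors. Is it true for every proper
minor-closed family $\cG$ that $g_\cG$ is bounded or $\log g_\cG(t)=\Theta(\rho_k(t))$
for some $k\ge1$? As a first case, Theorem~\ref{thm:lower} and its proof show that
$g_\cG$ is at least exponential if $\cG$ contains all outerplanar graphs, and one may
ask whether it is polynomially bounded otherwise.

\end{document}
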